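# Eigenvectors in the Superintegrable Model: A Direct Proof for the Ground State Sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Au-Yang and Perk wrote the transfer matrices of the $N$-state superintegrable chiral Potts model, in the $Q=0$ ground state sector with length $L$ a multiple of $N$, as products of $r=(N-1)L/N$ two-by-two matrices, and so obtained $2^r$ eigenvectors. We derive these results directly from the Boltzmann weights. Grouping the weights of a row in two ways and applying Euler's theorem on homogeneous functions gives a Hamiltonian that commutes with the transfer matrix. The transfer matrix is then determined by its action on the ferromagnetic state, which is a geometric series. No star-triangle, functional or Serre relations are used. We also supply a diagonal normalization factor that is missing from the original formulae and does not affect the eigenvalues.

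---

In two papers [1, 2], Au-Yang and Perk studied the ground state sector of the superintegrable chiral Potts model. The first introduces a loop algebra and splits it into $r$ copies of $\mathfrak{sl}_2$, with generators $\mathbf E_j^\pm$ and $\mathbf H_j$. The second expresses the transfer matrices in these generators, in a product form proposed by Baxter [3], and diagonalizes them. We refer to equations of these papers by the prefixes I and II.

The derivation in [2] takes the eigenvalues from Baxter's solution of the functional relations [4]. It takes the loop algebra from [1], where the Serre relations were checked by computer; Nishino and Deguchi [5] later proved them. The product form is then adopted, and its coefficients are found from matrix elements evaluated with $\omega$-binomial generating functions. The treatments in [5] and by Roan [6] reach other sectors as well, by means of the Bethe Ansatz.

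Here we obtain the product form, the eigenvalues and the eigenvectors together, from the single identity

$$
\mathcal T_0(x_q,y_q)=N^{L/2}\prod_{j=1}^r\Big[x_q^N+(\lambda_p\lambda_q^{-1}x_p^N-x_q^N)\,\mathbf A_j+(y_p^N-x_q^N)\,\mathbf B_j\Big], \tag{1}
$$

where $\mathbf A_j$ and $\mathbf B_j$ are the two-by-two projections given in (9) below. We take only definitions from [1, 2]. Beyond linear algebra and calculus, we use only the standard spin representations of $\mathfrak{su}(2)$.

Let $N\ge2$, $\omega=e^{2\pi\mathrm i/N}$ and $k^2+k'^2=1$ with $kk'\neq0$, and let $L$ be a positive multiple of $N$. A rapidity $p=(x_p,y_p,\mu_p)$ satisfies

$$
kx_p^N=1-k'\lambda_p^{-1},\qquad ky_p^N=1-k'\lambda_p,\qquad \lambda_p=\mu_p^N. \tag{2}
$$

We write $t_p=x_py_p$ and $p'=(y_p,x_p,\mu_p^{-1})$. The weights are

$$
W_{pq}(n)=\prod_{\ell=1}^n\frac{\mu_p}{\mu_q}\,\frac{y_q-x_p\omega^\ell}{y_p-x_q\omega^\ell},\qquad
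\overline W_{pq}(n)=\prod_{\ell=1}^n\mu_p\mu_q\,\frac{\omega x_p-x_q\omega^\ell}{y_q-y_p\omega^\ell}. \tag{3}
$$

For periodic rows $\sigma,\sigma'\in\mathbb Z_N^L$, the transfer matrices normalized as in (II.2) have the kernels

$$
\mathcal T(\sigma',\sigma)=N^{-L/2}\prod_{i=1}^L\frac{y_p^N-x_q^N}{y_p-x_q}\,W_{pq}(\sigma_i-\sigma_i')\,\overline W_{p'q}(\sigma_{i+1}-\sigma_i'), \tag{4}
$$

$$
\hat{\mathcal T}(\sigma',\sigma)=N^{-L/2}\prod_{i=1}^L\frac{x_p^N-x_q^N}{x_p-x_q}\,\overline W_{pq}(\sigma_i-\sigma_i')\,W_{p'q}(\sigma_i-\sigma_{i+1}'). \tag{5}
$$

They act by $(\mathcal Tf)(\sigma')=\sum_\sigma\mathcal T(\sigma',\sigma)f(\sigma)$. The $Q=0$ space $V$ consists of the functions invariant under a common shift of all spins. The restrictions of (4) and (5) to $V$ are $\mathcal T_0(x_q,y_q)$ and $\hat{\mathcal T}_0(x_q,y_q)$, and replacing $q$ by $q'$ gives $\hat{\mathcal T}_0(y_q,x_q)$.

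Let $I$ be the set of $n\in\{0,\dots,N-1\}^L$ whose sum $|n|$ is divisible by $N$. It labels two bases of $V$. The first, which we take to be orthonormal, consists of the indicator functions $|n\rangle$ of the conditions $\sigma_i-\sigma_{i+1}\equiv n_i$. The second, which is orthogonal, consists of the monomials $\chi_m=\prod_iw_i^{m_i}$ in $w_i=\omega^{\sigma_i}$. Define Hermitian operators with integer eigenvalues by

$$
\mathbf A|n\rangle=\frac{|n|}{N}\,|n\rangle,\qquad \mathbf B\chi_m=\frac{|m|}{N}\,\chi_m. \tag{6}
$$

Up to normalization and additive constants, these are the two terms of the Hamiltonian of von Gehlen and Rittenberg [7]. The Drinfeld polynomial of [1] is

$$
P(z)=\sum_{n\in I}z^{|n|/N}=\prod_{j=1}^r(z-z_j). \tag{7}
$$

It satisfies $P(0)=1$, $P(1)=N^{L-1}$ and $P(z)=z^rP(1/z)$. For the ferromagnetic state $|\Omega\rangle=|0,\dots,0\rangle$, Fourier expansion gives

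$$
|\Omega\rangle=N^{1-L}\sum_{m\in I}\chi_m,\qquad \langle\Omega|z^{\mathbf B}|\Omega\rangle=N^{1-L}P(z). \tag{8}
$$

Let $V_0$ be the space generated from $|\Omega\rangle$ by $\mathbf A$ and $\mathbf B$. In Appendix A we show that the $z_j$ are distinct and negative, and that $V_0\cong(\mathbb C^2)^{\otimes r}$ with $|\Omega\rangle=\binom01^{\otimes r}$ and

$$
\mathbf A=\sum_j\mathbf A_j,\quad \mathbf B=\sum_j\mathbf B_j,\qquad
\mathbf A_j=\begin{pmatrix}1&0\\0&0\end{pmatrix}_j,\quad
\mathbf B_j=\frac1{1-z_j}\begin{pmatrix}1&-1\\z_j&-z_j\end{pmatrix}_j. \tag{9}
$$

This kind of decomposition is due to Davies [8]; see also [3, 9]. Let $\mathbf E_j^+$, $\mathbf E_j^-$ and $\mathbf H_j$ act on the $j$th factor as $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and $\mathrm{diag}(1,-1)$. In Appendix B we show that these are exactly the generators of [2], normalization included. Thus $V_0$ is the ground state sector of that paper, and its standard basis is the basis $\Psi(\xi)$ of (II.17), with $\mathbf H_j\Psi(\xi)=\xi_j\Psi(\xi)$ and $\xi_j=\pm1$.

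We now prove (1). Take two linear functions $a(u)=a_0-a_1u$ and $b(u)=b_0-b_1u$, and set

$$
K_n(u)=u\prod_{\ell=1}^{n}a(\omega^\ell u)\prod_{\ell=n+1}^{N-1}b(\omega^\ell u),\qquad u^N=1,\quad 0\le n\le N-1. \tag{10}
$$

Let $n,n'\in I$ be the edge variables of $\sigma,\sigma'$, and put $u_i=\omega^{\sigma_{i+1}-\sigma_i'}$. Consider the two operators on $V$ with kernels

$$
T(\sigma',\sigma)=\prod_iK_{n_i}(u_i),\qquad T'(\sigma',\sigma)=\prod_iK_{n_i'}(u_i). \tag{11}
$$

Both are polynomials in $a_0,a_1,b_0,b_1$. We compare them on the hypersurface

$$
\Phi\equiv a_0^N-a_1^N-b_0^N+b_1^N=0,
$$

on which we write

$$
\Delta=a_0^N-a_1^N=b_0^N-b_1^N,\qquad \alpha=a_0^N-b_0^N=a_1^N-b_1^N. \tag{12}
$$

Suppose that $\Delta\ne0$. The products of $a(u)$ and of $b(u)$ over all $N$th roots of unity both equal $\Delta$. Hence $W(m)=\prod_{\ell=1}^m a(\omega^\ell)/b(\omega^\ell)$ is nonzero and has period $N$, and

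$$
K_n(\omega^m)=K_0(\omega^m)\,\frac{W(m+n)}{W(m)},\qquad
K_0(u)=\frac{u\Delta}{b(u)}=\sum_{m=0}^{N-1}b_0^m\,b_1^{N-1-m}u^{-m}. \tag{13}
$$

It follows that

$$
T(\sigma',\sigma)=\prod_iK_0(u_i)\frac{W(\sigma_i-\sigma'_i)}{W(\sigma_{i+1}-\sigma_i')}
=\prod_iK_0(u_i)\frac{W(\sigma_{i+1}-\sigma'_{i+1})}{W(\sigma_{i+1}-\sigma_i')}=T'(\sigma',\sigma). \tag{14}
$$

The transfer matrix is the special case

$$
a(u)=(\mu_p/\mu_q)(y_q-x_pu),\qquad b(u)=y_p-x_qu. \tag{15}
$$

Indeed, (2) gives $\Phi=0$, while (3) gives $W_{pq}=W$ and $W_{pq}(m)\overline W_{p'q}(m)=\omega^mb(1)/b(\omega^m)$. Comparing (4) with (14), we get $\mathcal T_0=N^{-L/2}T$.

Next we differentiate (14), using the Euler operators

$$
\partial_a=a_0\frac{\partial}{\partial a_0}+a_1\frac{\partial}{\partial a_1},\qquad
\partial_0=a_0\frac{\partial}{\partial a_0}+b_0\frac{\partial}{\partial b_0}.
$$

By (10), $K_n$ is homogeneous of degree $n$ in $(a_0,a_1)$. Its coefficient of $u^{-m}$, for $0\le m\le N-1$, is homogeneous of degree $m$ in $(a_0,b_0)$. In the kernel of $T$ the spin $\sigma_i'$ occurs only through $u_i$, and in that of $T'$ the same is true of $\sigma_{i+1}$. The definitions (6) therefore give

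$$
\partial_aT=N\,T\mathbf A,\qquad \partial_0T=N\,\mathbf BT,\qquad
\partial_aT'=N\,\mathbf AT',\qquad \partial_0T'=N\,T'\mathbf B. \tag{16}
$$

On the hypersurface we have $\partial_a\Phi=N\Delta$ and $\partial_0\Phi=N\alpha$. So the hypersurface is smooth where $\Delta\neq0$, and $\alpha\partial_a-\Delta\partial_0$ is tangent to it. Applying this derivative to $T=T'$ gives $\alpha T\mathbf A-\Delta\mathbf BT=\alpha\mathbf AT-\Delta T\mathbf B$, that is,

$$
[T,\mathcal H]=0,\qquad \mathcal H=\alpha\mathbf A+\Delta\mathbf B. \tag{17}
$$

Commutation with a Hamiltonian of this form is well known, and is usually deduced from the star-triangle relation [3, 10].

We need only one column of $T$. Insert the geometric series (13) in $(T|\Omega\rangle)(\sigma')=\sum_{s\in\mathbb Z_N}\prod_iK_0(\omega^{s-\sigma_i'})$. Then (8) gives

$$
T|\Omega\rangle=N\sum_{m\in I}b_0^{|m|}b_1^{Nr-|m|}\chi_m
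=N^L\,b_0^{N\mathbf B}\,b_1^{N(r-\mathbf B)}|\Omega\rangle
=N^L\prod_j(b_1^N+\Delta\mathbf B_j)|\Omega\rangle, \tag{18}
$$

where the last step holds because the $\mathbf B_j$ are commuting projections. Now define on $V_0$

$$
G=N^L\prod_j(b_1^N+\alpha\mathbf A_j+\Delta\mathbf B_j).
$$

This operator also commutes with $\mathcal H$. Since $\mathbf A_j|\Omega\rangle=0$, it agrees with $T$ on $|\Omega\rangle$. Hence it agrees with $T$ on every vector $\mathcal H^\ell|\Omega\rangle$.

For generic $s=\alpha/\Delta$ these vectors span $V_0$. To see this, note from (9) that the eigenvalues of $s\mathbf A_j+\mathbf B_j$ are

$$
\tfrac12(s+1\pm\delta_j),\qquad \delta_j^2=s^2+2s\,\frac{1+z_j}{1-z_j}+1. \tag{19}
$$

As the $z_j$ are distinct and negative, these $r$ quadratics have $2r$ distinct zeros. Continuation around one zero changes the sign of just one $\delta_j$, so the functions $\delta_j(s)$ are linearly independent. Thus $\mathcal H$ has $2^r$ distinct eigenvalues on $V_0$ for a dense set of $s$. Moreover, $\binom01$ is not an eigenvector of any $s\mathbf A_j+\mathbf B_j$, so $|\Omega\rangle$ has a nonzero component along each product eigenvector. This proves the spanning claim, and hence $T=G$ on $V_0$ for these $s$.

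Since $\alpha$, $\Delta$ and $b_1^N$ vary independently on the hypersurface, continuity gives $T=G$ on $V_0$ whenever $\Phi=0$. Substituting (15), we obtain (1), including the fact that $\mathcal T_0$ preserves $V_0$.

The second transfer matrix needs no new calculation. The kernel (5) is (4) with $p$ replaced by $p'$ and $\sigma_i'$ by $\sigma'_{i+1}$. Translation commutes with $\mathbf A$ and $\mathbf B$ and fixes $|\Omega\rangle$, so it is the identity on $V_0$. Therefore $\hat{\mathcal T}_0(x_q,y_q)$ is given by (1) with $p\to p'$.

To pass to the notation of [2], choose $\rho$ and $\epsilon_j$ with

$$
\rho^2=N^{1/r}k'/k^2,\qquad \epsilon_j^2=\rho^2/[k'\lambda_p(z_j^{-1}-1)], \tag{20}
$$

and set

$$
\mathbf F_j=\epsilon_jk\begin{pmatrix}\lambda_p\lambda_q^{-1}(y_q^Nz_j^{-1}-x_p^N)&y_p^N-x_q^N\\ y_p^N-x_q^N&y_p^Nz_j-x_q^N\end{pmatrix}_j, \tag{21}
$$

$$
\hat{\mathbf F}_j=\epsilon_jk\lambda_p\begin{pmatrix}\lambda_p^{-1}\lambda_q^{-1}(y_q^N-y_p^Nz_j)&x_q^N-x_p^N\\ x_q^N-x_p^N&x_p^N-x_q^Nz_j^{-1}\end{pmatrix}_j. \tag{22}
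$$

These are the factors $X_j-\mathbf H_jY_j+(\mathbf E_j^++\mathbf E_j^-)Z_j$ of [2] and their primed versions, with the coefficients (II.85) and (II.103).

Let $\mathbf D_j=\mathrm{diag}(-z_j,1)_j$. By (9) and (12), the $j$th factor of (1) and its image under $p\to p'$ are, respectively,

$$
\frac{\mathbf F_j\mathbf D_j}{\epsilon_jk(z_j-1)}\qquad\text{and}\qquad
\frac{z_j\,\mathbf D_j^{-1}\hat{\mathbf F}_j}{\epsilon_jk\lambda_p(z_j-1)}.
$$

Put $c=N^{L/2}/\prod_j[\epsilon_jk(z_j-1)]$. From (20), $\prod_j(-z_j)=1$ and $\prod_j(1-z_j)=N^{L-1}$ we get $c^2=(-\lambda_p)^r$. Consequently,

$$
\mathcal T_0(x_q,y_q)=\Big(\prod_j\mathbf F_j\Big)\mathbf D,\qquad
\hat{\mathcal T}_0(x_q,y_q)=\mathbf D^{-1}\prod_j\hat{\mathbf F}_j,\qquad
\mathbf D=c\prod_j\mathbf D_j. \tag{23}
$$

What remains is a two-by-two problem. Define $\theta_j$ by

$$
2\cosh2\theta_j=k'+k'^{-1}-k^2t_p^Nz_j/k'. \tag{24}
$$

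Assume $t_p\ne0$ and $\sinh2\theta_j\ne0$, which are the conditions for the rotations of [2] to be defined. In Appendix C we show that

$$
\mathbf F_j=\mathcal S_j\Lambda_j\mathcal R_j^{-1},\qquad
\hat{\mathbf F}_j=\mathcal R_j\Lambda_j\mathcal S_j^{-1},\qquad
\Lambda_j=\rho\big(e^{-\theta_j\mathbf H_j}-\lambda_q^{-1}e^{\theta_j\mathbf H_j}\big), \tag{25}
$$

where $\mathcal S_j$ and $\mathcal R_j=(\mathcal S_j^{\mathsf T})^{-1}$ are the $q$-independent matrices (II.92)–(II.94). With $\mathcal S=\prod_j\mathcal S_j$ and $\mathcal R=\prod_j\mathcal R_j$, we obtain two bases of $V_0$,

$$
|\mathcal X_\xi\rangle=\mathbf D^{-1}\mathcal R\,\Psi(\xi),\qquad |\mathcal Y_\xi\rangle=\mathcal S\,\Psi(\xi). \tag{26}
$$

They do not depend on $q$, and by (23) and (25) they satisfy

$$
\begin{gathered}
\mathcal T_0(x_q,y_q)|\mathcal X_\xi\rangle=\mathcal G(\lambda_q,\xi)|\mathcal Y_\xi\rangle,\qquad
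\hat{\mathcal T}_0(x_q,y_q)|\mathcal Y_\xi\rangle=\mathcal G(\lambda_q,\xi)|\mathcal X_\xi\rangle,\\
\hat{\mathcal T}_0(y_q,x_q)|\mathcal Y_\xi\rangle=\mathcal G(\lambda_q^{-1},\xi)|\mathcal X_\xi\rangle,
\end{gathered} \tag{27}
$$

with Baxter's eigenvalues

$$
\mathcal G(\lambda,\xi)=\rho^r\prod_j\big[(1-\lambda^{-1})\cosh\theta_j-\xi_j(1+\lambda^{-1})\sinh\theta_j\big]. \tag{28}
$$

The factor $\mathbf D$ does not appear in [2]. It rescales the basis $\Psi(\xi)$ on every second row of the lattice and cancels in $\mathcal T_0\hat{\mathcal T}_0$. With that rescaling understood, (23) and (26) are the formulae of [2].

If the same basis is used on all rows and $r\ge2$, then $\mathbf D$ cannot be omitted, as the case $q=p'$ shows. There $\overline W_{p'q}(n)=\delta_{n,0}$ and $W_{pq}(n)=(\mu_p^2x_p/y_p)^n$ for $0\le n\le N-1$. So $\mathcal T_0$ is a function of $\mathbf A$ on $V_0$, with the same eigenvalue on all $\mathbf E_m^+|\Omega\rangle$, whereas the eigenvalue of $\prod_j\mathbf F_j$ on $\mathbf E_m^+|\Omega\rangle$ is proportional to $1/z_m$. The discrepancy enters at (II.43), where the coefficients of $\mathbf E_j^+$ and $\mathbf E_j^-$ are equated after their products over $j$ have been compared. Their ratio is in fact $-z_j$, and $\prod_j(-z_j)=1$.

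In summary, for every $N\ge2$ and every multiple $L$ of $N$, the transfer matrices preserve the $2^r$-dimensional $Q=0$ ground state sector. For all $p$ and $q$ they are given there by (1), or by (21)–(23) in terms of the $\mathfrak{sl}_2$ generators. Whenever the rotations (C.4) are defined, their eigenvectors and eigenvalues are (26)–(28).

## Acknowledgements

The results rederived here are those of Au-Yang and Perk. The idea of working in the space generated from the ferromagnetic state, together with a commuting Hamiltonian, is Baxter's [3]. Appendix A reproves the case we need of Davies' decomposition [8]. It uses the splitting by charge found in [11] and the construction of Onsager generators by repeated conjugation found in [12]. The zeros of $P(z)$ were studied in [13], and their simplicity is not claimed as new. The use of filtrations in Appendix B is modelled on Hartwig's flags for the tetrahedron algebra [14].

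## Appendix A. $\mathbf A=\sum_j\mathbf A_j$ and $\mathbf B=\sum_j\mathbf B_j$

We first show that the zeros of $P$ are simple and negative. For this paragraph allow any $L\ge1$, and write $P_L$ for the sum in (7), which has degree $r_L=L-\lceil L/N\rceil$. Then

$$
f_L(z)\equiv\frac{P_L(z)}{(1-z)^L}=\sum_{d\ge0}\binom{dN+L-1}{L-1}z^d,\qquad
Lf_{L+1}=Nzf_L'+Lf_L. \tag{A.1}
$$

So every critical point of $|z|^{L/N}f_L(z)$ on the negative axis is a zero of $P_{L+1}$. Suppose that $P_L$ has $r_L$ distinct negative zeros. The function $|z|^{L/N}f_L(z)$ vanishes at these and at $0$, and also at $-\infty$ if $N\nmid L$. Rolle's theorem gives $r_L$ critical points if $N\mid L$, and $r_L+1$ otherwise. In both cases this number is $r_{L+1}$, so the claim follows by induction from $P_1=1$.

The operator $N\mathbf B$ is a sum of terms each acting on one spin. Changing $\sigma_i$ alters only $n_{i-1}$ and $n_i$, and changes their sum by $0$ or $\pm N$. Hence $\mathbf B$ changes the eigenvalue of $\mathbf A$ by $0$ or $\pm1$. The same holds with $\mathbf A$ and $\mathbf B$ interchanged, because $n_i$ is a combination of powers of $w_i/w_{i+1}$, which alter only $m_i$ and $m_{i+1}$.

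Now restrict to $V_0$, on which $\mathbf A$ and $\mathbf B$ act irreducibly. Indeed, the orthogonal complement of an invariant subspace is invariant, and one of the two contains $|\Omega\rangle$ because $\ker\mathbf A$ is one-dimensional.

Let $\pi_A$ and $\pi_B$ denote conjugation by $(-1)^{\mathbf A}$ and $(-1)^{\mathbf B}$, and put $\mathbf C=[\mathbf A,\mathbf B]$. Since each of $\mathbf A,\mathbf B$ changes the eigenvalue of the other by at most one,

$$
\pi_A\mathbf C=\pi_B\mathbf C=-\mathbf C,\qquad
[\mathbf A,\mathbf C]=\tfrac12(\mathbf B-\pi_A\mathbf B),\qquad
[\mathbf C,\mathbf B]=\tfrac12(\mathbf A-\pi_B\mathbf A). \tag{A.2}
$$

Define $\mathbf O_0=\mathbf A$, $\mathbf O_1=\mathbf B$ and $\mathbf O_{m+2}=\pi_B\pi_A\mathbf O_m$ for $m\in\mathbb Z$, so that $\mathbf O_{-1}=\pi_A\mathbf B$ and $\mathbf O_2=\pi_B\mathbf A$. Then

$$
[\mathbf O_m,\mathbf O_{m+1}]=\mathbf C,\qquad [\mathbf C,\mathbf O_m]=\tfrac12(\mathbf O_{m-1}-\mathbf O_{m+1}). \tag{A.3}
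$$

For $m=0,1$ this follows from (A.2), and for other $m$ from the fact that $\pi_B\pi_A$ fixes $\mathbf C$.

The map $\pi_B\pi_A$ is unitary for the trace inner product. Diagonalizing it gives a finite expansion $\mathbf O_m=\sum_{|\zeta|=1}\zeta^m\mathbf e_\zeta$. Each $\mathbf O_m$ is Hermitian, so $\mathbf e_\zeta^\dagger=\mathbf e_{1/\zeta}$. Comparing exponentials in (A.3), we find

$$
\sum_{\zeta\eta=\tau}\eta\,[\mathbf e_\zeta,\mathbf e_\eta]=\delta_{\tau,1}\mathbf C,\qquad
[\mathbf C,\mathbf e_\zeta]=\tfrac12(\zeta^{-1}-\zeta)\,\mathbf e_\zeta. \tag{A.4}
$$

Under commutation with $\mathbf C$, the term $[\mathbf e_\zeta,\mathbf e_\eta]$ has eigenvalue $\frac12(\tau^{-1}-1)(\zeta+\eta)$. For fixed $\tau\ne1$ this eigenvalue determines the unordered pair $\{\zeta,\eta\}$. Each contribution $(\eta-\zeta)[\mathbf e_\zeta,\mathbf e_\eta]$ therefore vanishes separately, and $\mathbf e_\zeta$ commutes with $\mathbf e_\eta$ unless $\zeta\eta=1$. In particular $\mathbf e_{\pm1}$ are scalars, by Schur's lemma.

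Let $\zeta_j=e^{\mathrm i\varphi_j}$, with $0<\varphi_j<\pi$, run over the values for which $\mathbf e_j\equiv\mathbf e_{\zeta_j}\ne0$. The first equation of (A.4) gives $\mathbf C=\sum_j(\zeta_j^{-1}-\zeta_j)[\mathbf e_j,\mathbf e_j^\dagger]$. The second then gives $[[\mathbf e_j,\mathbf e_j^\dagger],\mathbf e_j]=\frac12\mathbf e_j$. Thus the operators $2\mathbf e_j=S_j^x+\mathrm iS_j^y$ are the raising operators of commuting spins. By irreducibility, $V_0$ is a tensor product of representations of spins $s_j\ge\frac12$. Both $\mathbf A$ and, by (8), $\mathbf B$ have least eigenvalue $0$ on $V_0$, so

$$
\mathbf A=\sum_j(s_j+S_j^x),\qquad \mathbf B=\sum_j(s_j+S_j^x\cos\varphi_j-S_j^y\sin\varphi_j). \tag{A.5}
$$

The state $|\Omega\rangle$ is the product of the lowest eigenvectors of the $S_j^x$. Regarding spin $s_j$ as the symmetric part of $2s_j$ spins $\frac12$, we obtain from (8)

$$
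N^{1-L}P(z)=\prod_j\big(\cos^2\tfrac12\varphi_j+z\sin^2\tfrac12\varphi_j\big)^{2s_j}. \tag{A.6}
$$

The zeros of $P$ are simple, so there are $r$ factors and every $s_j=\frac12$. The set of zeros is closed under inversion, so we may label it by $z_j=-\tan^2\frac12\varphi_j$.

In a basis where the $j$th term of $\mathbf A$ is $\mathrm{diag}(1,0)$, the $j$th term of $\mathbf B$ is now a rank-one projection with diagonal entries $1/(1-z_j)$ and $-z_j/(1-z_j)$. Rescaling the first basis vector brings it to the form (9). Finally, the eigenvectors $\binom11$ and $\binom1{z_j}$ of $\mathbf B_j$ are orthogonal, so the squared lengths of the two basis vectors have ratio $-z_j$. This gives

$$
(\mathbf E_j^+)^\dagger=-z_j\mathbf E_j^-. \tag{A.7}
$$

## Appendix B. $\mathbf x_n^\mp=\pm\sum_jz_j^{-n}\mathbf E_j^\pm$

We recall the loop generators in the explicit form (I.35). For $n,n'\in I$, put $\nu=n'-n$ and

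$$
\beta(n',n)=\prod_{i=1}^L\prod_{\ell=0}^{n_i-1}\frac{1-\omega^{n_i'-\ell}}{1-\omega^{\ell+1}}.
$$

This product of $\omega$-binomial coefficients vanishes unless all $\nu_i\ge0$. Define operators on $V$ by

$$
\langle n'|\mathbf U_0|n\rangle=\beta(n',n)\,\omega^{\sum_{i<\ell}n_i\nu_\ell},\qquad
\langle n'|\mathbf U_1|n\rangle=\beta(n',n)\,\omega^{\sum_{i>\ell}n_i\nu_\ell-\sum_ii\nu_i}. \tag{B.1}
$$

Each is the identity plus terms that raise $\mathbf A$; call such an operator *unitriangular*. The generators $\mathbf x_0^-$ and $\mathbf x_1^-$ are the parts of $\mathbf U_0$ and $\mathbf U_1$ with $|\nu|=N$. The other two generators have, for $|\nu|=N$, the elements

$$
\langle n|\mathbf x_{-1}^+|n'\rangle=\beta(n',n)\,\omega^{\sum_{i>\ell}n_i\nu_\ell},\qquad
\langle n|\mathbf x_0^+|n'\rangle=\beta(n',n)\,\omega^{\sum_{i<\ell}n_i\nu_\ell+\sum_ii\nu_i}.
$$

Complex conjugation multiplies $\beta$ by $\omega^{-\sum_in_i\nu_i}$. Hence

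$$
\mathbf x_{-1}^+=(\mathbf x_0^-)^\dagger,\qquad \mathbf x_0^+=(\mathbf x_1^-)^\dagger. \tag{B.2}
$$

Substitute $\omega^{n_i'}=w_i/w_{i+1}$ in (B.1). The phases telescope, and since $N$ divides both $|n|$ and $L$, we find as functions of the spins

$$
\mathbf U_0|n\rangle\propto\prod_i\prod_{\ell=0}^{n_i-1}(w_{i+1}-\omega^{-\ell}w_i),\qquad
\mathbf U_1|n\rangle\propto\prod_iw_i^{N-1}\prod_{\ell=0}^{n_i-1}(w_i^{-1}-\omega^{-\ell}w_{i+1}^{-1}). \tag{B.3}
$$

The first is a polynomial of degree $|n|$ in the $w_i$. The second is $\prod_iw_i^{N-1}$ times a polynomial of degree $|n|$ in the $w_i^{-1}$. Reduction by $w_i^N=1$ can only lower these degrees. Writing $\{\mathbf A\le d\}$ for the sum of the eigenspaces with eigenvalue at most $d$, and similarly for $\mathbf B$, we conclude that

$$
\mathbf U_0\{\mathbf A\le d\}=\{\mathbf B\le d\},\qquad \mathbf U_1\{\mathbf A\le d\}=\{\mathbf B\ge r-d\}. \tag{B.4}
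$$

Here (B.3) gives the inclusions, and equality holds because the dimensions agree.

Each condition in (B.4) determines a unitriangular operator uniquely. For if $\mathbf U$ and $\mathbf U'$ both satisfy it, then $\mathbf U^{-1}\mathbf U'$ is unitriangular and preserves every $\{\mathbf A\le d\}$, so it is the identity.

We use this uniqueness twice. First, the operator equal to $1$ on $V_0$ and $-1$ on $V_0^\perp$ commutes with $\mathbf A$ and $\mathbf B$. Conjugation by it must therefore fix $\mathbf U_0$ and $\mathbf U_1$, so both preserve $V_0$ and $V_0^\perp$.

Second, a basis vector $\Psi(\xi)$ with $\mathbf A=d$ has $r-d$ factors $\binom01$. The operator $\prod_j(1+\mathbf E_j^+)$ turns these into $\binom11$, on which $\mathbf B_j=0$. The operator $\prod_j(1+z_j^{-1}\mathbf E_j^+)$ turns them into $\binom{1/z_j}1$, on which $\mathbf B_j=1$. These two unitriangular operators thus satisfy (B.4) within $V_0$, so that on $V_0$

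$$
\mathbf U_0=\prod_j(1+\mathbf E_j^+),\qquad \mathbf U_1=\prod_j(1+z_j^{-1}\mathbf E_j^+). \tag{B.5}
$$

Taking the parts that raise $\mathbf A$ by one, and using (B.2) and (A.7), we obtain the formulae for $\mathbf x_0^-$, $\mathbf x_1^-$, $\mathbf x_0^+$ and $\mathbf x_{-1}^+$ in

$$
\mathbf x_n^\mp=\pm\sum_jz_j^{-n}\mathbf E_j^\pm,\qquad \mathbf h_n=\sum_jz_j^{-n}\mathbf H_j\qquad(n\in\mathbb Z). \tag{B.6}
$$

The others follow from the defining commutators $\mathbf h_{m+\ell}=[\mathbf x_m^+,\mathbf x_\ell^-]$ and $\mathbf x^\pm_{m+\ell}=\mp\frac12[\mathbf h_m,\mathbf x_\ell^\pm]$. Equation (B.6) is (II.12). As the $z_j$ are distinct, it determines $\mathbf E_j^\pm$ and $\mathbf H_j$ uniquely, so these are the generators of [2].

## Appendix C. The matrices $\mathcal S_j$ and $\mathcal R_j$

We drop the index $j$. Substituting (2) in (21) and (22) gives

$$
\mathbf F=\rho(\mathbf M+\lambda_q^{-1}\mathbf N),\qquad \hat{\mathbf F}=-\rho\,\mathrm{adj}(\mathbf N+\lambda_q^{-1}\mathbf M), \tag{C.1}
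$$

where adj denotes the adjugate, and $\mathbf M=(m_{ab})$ and $\mathbf N=(n_{ab})$ are the symmetric matrices

$$
\mathbf M=\frac\epsilon\rho\begin{pmatrix}-k'\lambda_p/z&-k'\lambda_p\\-k'\lambda_p&z-1-k'z\lambda_p\end{pmatrix},\qquad
\mathbf N=\frac\epsilon\rho\begin{pmatrix}\lambda_p/z-\lambda_p+k'&k'\\k'&k'\end{pmatrix}.
$$

By (2) we have $k^2t_q^N=1+k'^2-k'(\lambda_q+\lambda_q^{-1})$. Together with (12), (20), (21) and (24), this yields

$$
\det\mathbf F=\epsilon^2k^2\lambda_p\lambda_q^{-1}(z^{-1}-1)(zt_p^N-t_q^N)
=\rho^2(\lambda_q^{-1}-e^{2\theta})(\lambda_q^{-1}-e^{-2\theta}).
$$

Hence $\det\mathbf M=\det\mathbf N=1$, and both matrices $\mathbf M+e^{\pm2\theta}\mathbf N$ are singular. A singular complex symmetric two-by-two matrix has the form $vv^{\mathsf T}$, so there are column vectors $v_1,v_2$ with

$$
e^{-\theta}\mathbf M+e^{\theta}\mathbf N=-2\sinh2\theta\;v_1v_1^{\mathsf T},\qquad
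e^{\theta}\mathbf M+e^{-\theta}\mathbf N=2\sinh2\theta\;v_2v_2^{\mathsf T}. \tag{C.2}
$$

Let $\mathcal S=(s_{ab})$ have columns $v_1,v_2$. Solving (C.2) gives

$$
\mathbf M=\mathcal S\,e^{-\theta\mathbf H}\mathcal S^{\mathsf T},\qquad \mathbf N=-\mathcal S\,e^{\theta\mathbf H}\mathcal S^{\mathsf T}. \tag{C.3}
$$

Thus $(\det\mathcal S)^2=1$, and we choose the sign of $v_1$ so that $\det\mathcal S=1$. With $\mathcal R=(\mathcal S^{\mathsf T})^{-1}$, substituting (C.3) and its inverses in (C.1) proves (25).

The second column of $\mathcal S$ can be read from (C.2). For the first, take the $(1,1)$ entry of $\mathcal Se^{-2\theta\mathbf H}\mathcal S^{-1}=-\mathbf M\mathbf N^{-1}$, which is $e^{-2\theta}s_{11}s_{22}-e^{2\theta}s_{12}s_{21}=k'$, and combine it with $\det\mathcal S=1$. The result is

$$
\begin{aligned}
s_{22}^2&=\frac{m_{22}e^\theta+n_{22}e^{-\theta}}{2\sinh2\theta},&\qquad
s_{12}s_{22}&=\frac{m_{12}e^\theta+n_{12}e^{-\theta}}{2\sinh2\theta},\\
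s_{11}s_{22}&=\frac{e^{2\theta}-k'}{2\sinh2\theta},&
s_{12}s_{21}&=\frac{e^{-2\theta}-k'}{2\sinh2\theta}.
\end{aligned} \tag{C.4}
$$

Since $t_p\neq0$, equation (24) gives $e^{\pm2\theta}\ne k'$, so no entry of $\mathcal S$ vanishes. Hence (C.4) determines $\mathcal S$ up to an overall sign, and it coincides with (II.93).
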